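\documentclass[a4paper,10pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\N}{\mathbb N}
\newcommand{\del}{\partial}
\newcommand{\delbar}{{\overline{\partial}}}
\newcommand{\lv}{\lVert}
\newcommand{\rv}{\rVert}
\DeclareMathOperator{\im}{im}

\title{A short proof of the $L^2$ Fr\"olicher inequalities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Bei and Piovani that, on a normal covering of a compact complex manifold, each $L^2$ Betti number is at most the sum of the $L^2$ Hodge numbers of the same total degree. We compose a spectral projector of the Dolbeault Laplacian with a finite geometric series and check that the result is injective on $L^2$ de Rham harmonic forms. The proof needs no deformation of the Laplacian, no spectral sequence and no $L^2$ Hodge decomposition. The same operator also recovers the known spectral consequences and, on compact manifolds, gives a closed formula for an injection of de Rham into Dolbeault cohomology.
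\end{abstract}

\maketitle

\section{Introduction}

The Hodge numbers of a compact complex manifold $M$ control its Betti numbers: Fr\"olicher \cite{Fro} showed that in every degree $k$
\begin{equation}\label{eq classical}
b^k(M)\le\sum_{p+q=k}h^{p,q}_\delbar(M).
\end{equation}
This note concerns the counterpart of \eqref{eq classical} for possibly infinite coverings of $M$.

Let $\pi:\widetilde M\to M$ be a normal $\Gamma$-covering, that is, a connected covering whose deck group $\Gamma$ is transitive on the fibres. Choose a Hermitian metric on $M$ and pull it back to $\widetilde M$. The Hodge and Dolbeault Laplacians
\[
\Delta:=dd^*+d^*d,\qquad \square:=\delbar\,\delbar^*+\delbar^*\delbar
\]
act on the complex $L^2$ forms of $\widetilde M$, and we indicate by a superscript their restrictions to a given degree or bidegree. Their kernels are measured by the Von Neumann dimension \cite{Ati}, which yields the $L^2$ Betti and $L^2$ Hodge numbers
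\[
b^k_\Gamma(M):=\dim_\Gamma\ker\Delta^k,\qquad h^{p,q}_{\delbar,\Gamma}(M):=\dim_\Gamma\ker\square^{p,q}.
\]
Holt and Piovani \cite[Section 10.2]{HP} asked whether these numbers satisfy \eqref{eq classical}, and Bei and Piovani \cite{BP} proved that they do. Our purpose is to give a simpler proof of their theorem.

\begin{theorem}[{\cite[Theorem 1.1]{BP}; see Theorem \ref{thm frolicher}}]\label{thm intro}
For every normal $\Gamma$-covering of a compact complex manifold $M$ and every $k\in\N$,
\begin{equation}\label{eq main}
b^k_\Gamma(M)\le\sum_{p+q=k}h^{p,q}_{\delbar,\Gamma}(M).
\end{equation}
\end{theorem}

The proof in \cite{BP} goes through the family $D_h=\delbar+\delbar^*+h(\del+\del^*)$, following Popovici \cite{Po}. A rescaling, together with $L^2$ Hodge theory for $\delbar+h\del$, identifies $\ker D_h$ with $\ker\Delta$ for $h>0$. One then proves that $D_h^2\to\square$ in the norm resolvent sense, and that such convergence forces certain spectral projectors to be injective. The inequality can also be extracted from earlier work of Dingoyan \cite[Theorem 1]{Din}, who constructs a Hodge to de Rham spectral sequence for unreduced $L^2$ cohomology. That route requires $L^2$ direct image sheaves, L\"uck's dimension for arbitrary modules over the group Von Neumann algebra \cite[Chapter 6]{Lu}, and a comparison of reduced with unreduced cohomology.

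Our argument rests on a single identity. For $\varepsilon>0$, let $E_\varepsilon$ be the spectral projector of $\square$ for $[0,\varepsilon]$, and let $G_\varepsilon$ be the inverse of $\square$ on $\ker E_\varepsilon$, extended by zero. If $E_\varepsilon w=0$, then
\[
(I+\del\delbar^*G_\varepsilon)w=d(\delbar^*G_\varepsilon w)+\delbar^*(\delbar G_\varepsilon w).
\]
The operator on the left is invertible, because $\del\delbar^*G_\varepsilon$ raises the holomorphic degree and so is nilpotent. The right hand side is never a non-zero de Rham harmonic form, because a $d$-closed form in the image of $\delbar^*$ vanishes. Therefore
\[
Q_\varepsilon:=E_\varepsilon(I+\del\delbar^*G_\varepsilon)^{-1}
\]
is injective on $\ker\Delta^k$, and letting $\varepsilon\to0$ gives \eqref{eq main}. The only background needed is the standard elliptic estimate, the spectral theorem and the basic properties of $\dim_\Gamma$, all of which are used in \cite{BP} as well.

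The ingredients have precedents. The formula for $Q_\varepsilon$ is that of the perturbed projection in the homological perturbation lemma of Brown and Gugenheim \cite{Br,Gu} (see also \cite{Cr}), with $\del$ regarded as a perturbation of $\delbar$, although we do not invoke that lemma. Looking at the component of lowest holomorphic degree is the idea behind Fr\"olicher's filtration. Approximating a kernel by small spectral subspaces is customary on coverings \cite{GS,TCM}, and is also the last step in \cite{BP}. Our contribution is the observation that this one operator, built from a truncated Green operator, can replace both the deformation and the spectral sequence.

The operator $Q_\varepsilon$ also gives quick proofs of two further results of \cite{BP}: an injection of de Rham into Dolbeault cohomology on compact manifolds (Corollary \ref{cor compact}), and the following comparison of spectra.

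\begin{corollary}[{\cite[Corollary 1.2]{BP}; see Theorem \ref{thm gap}}]
If equality holds in \eqref{eq main} and $\square^k$ has a spectral gap at $0$, then $\Delta^k$ has one too. If $\square^k$ is bounded below by a positive constant, then so is $\Delta^k$.
\end{corollary}

Section \ref{sec prelim} states the background. Section \ref{sec projectors} constructs $Q_\varepsilon$ and proves its key property. Section \ref{sec inequalities} deduces Theorem \ref{thm intro} and then the consequences just mentioned.

\section{Preliminaries on Sobolev spaces and Von Neumann dimension}\label{sec prelim}

We keep the setting of the introduction and put $n:=\dim_{\mathbb C}M$. We write $L^2$ for the Hilbert space of complex square-integrable forms on $\widetilde M$, with product $\langle\cdot,\cdot\rangle$ and norm $\lv\cdot\rv$. Its subspaces of pure degree and bidegree are $L^2\Lambda^k$ and $L^2\Lambda^{p,q}$. Differential operators are applied in the sense of distributions, and a star denotes the formal adjoint.

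\subsection{Sobolev spaces}
For $s\in\N$, let $W^s\subseteq L^2$ be the completion of the smooth compactly supported forms in the norm $(\sum_{j\le s}\lv\nabla^j\cdot\rv^2)^{1/2}$, where $\nabla$ is the Levi-Civita connection. Call a differential operator on $\widetilde M$ \emph{lifted} if it is the pull-back of one on $M$. Examples are $d,\del,\delbar$, their formal adjoints and the projections onto bidegrees. Since $M$ is compact, a lifted operator of order $m$ is bounded from $W^{s+m}$ to $W^s$. We apply the following standard result to $\Delta$ and $\square$.

\begin{proposition}[{\cite[Section 3]{Ati}, \cite[Chapter 1]{Sh}}]\label{prop elliptic}
Let $A$ be a lifted, elliptic and formally self-adjoint operator of order $m\ge1$. Then $W^m=\{\alpha\in L^2:A\alpha\in L^2\}$, the operator $A$ is self-adjoint on this domain, and its graph norm is equivalent to the norm of $W^m$.
\end{proposition}

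If $P$ is lifted and of order one, then
\begin{equation}\label{eq parts}
\langle\alpha,P^*\beta\rangle=\langle P\alpha,\beta\rangle\qquad\text{whenever }\alpha,P\alpha\in L^2\text{ and }\beta\in W^1.
\end{equation}
Indeed, for a test form $\beta$ this is the definition of $P\alpha$, and both sides are continuous in $\beta\in W^1$. It follows that $\Delta$ and $\square$ are non-negative, and that every $\alpha\in\ker\Delta$ satisfies $\lv d\alpha\rv^2+\lv d^*\alpha\rv^2=\langle\Delta\alpha,\alpha\rangle=0$.

\subsection{Von Neumann dimension}
By a \emph{Hilbert $\Gamma$-module} we mean a closed $\Gamma$-invariant subspace $V\subseteq L^2$. If $\{\varphi_i\}$ is an orthonormal basis of $V$ and $F\subseteq\widetilde M$ is a relatively compact measurable fundamental domain, then
\[
\dim_\Gamma V:=\int_F\sum_i|\varphi_i|^2\,\mathrm{Vol}\in[0,+\infty].
\]

\begin{proposition}[{\cite[Theorem 1.12]{Lu}}]\label{prop dimension}
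The following hold for Hilbert $\Gamma$-modules.
\begin{enumerate}
\item The dimension is additive on orthogonal sums and vanishes only on $\{0\}$.
\item If there is an injective, bounded and $\Gamma$-equivariant operator $U\to V$, then $\dim_\Gamma U\le\dim_\Gamma V$.
\item If $V_1\supseteq V_2\supseteq\cdots$ and $\dim_\Gamma V_1<+\infty$, then $\dim_\Gamma V_j\to\dim_\Gamma\bigcap_iV_i$.
\end{enumerate}
\end{proposition}

The operator $\square$ commutes with $\Gamma$ and with the projections onto bidegrees, hence so do all its bounded Borel functions. For $\varepsilon\ge0$ set $E_\varepsilon:=\chi_{[0,\varepsilon]}(\square)$, and let $E^k_\varepsilon$ be its restriction to $L^2\Lambda^k$. The next fact is well known (cf.\ \cite{Ati,GS}); we include the proof for completeness.

\begin{lemma}\label{lem limit}
The number $\dim_\Gamma\im E^k_\varepsilon$ is finite, and tends to $\sum_{p+q=k}h^{p,q}_{\delbar,\Gamma}(M)$ as $\varepsilon\to0^+$.
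\end{lemma}
\begin{proof}
A form $\alpha\in\im E^k_\varepsilon$ satisfies $\lv\square^j\alpha\rv\le\varepsilon^j\lv\alpha\rv$ for all $j$. By interior elliptic estimates and the Sobolev embedding, it is smooth and $|\alpha(x)|\le C\lv\alpha\rv$ for $x\in F$, with $C$ independent of $\alpha$ and $x$. Thus each of the $\binom{2n}{k}$ coordinates of $\alpha(x)$ in an orthonormal frame is a functional of norm at most $C$ on $\im E^k_\varepsilon$. Bessel's inequality gives $\sum_i|\varphi_i(x)|^2\le\binom{2n}{k}C^2$ on $F$ for an orthonormal basis $\{\varphi_i\}$ of this space, so its $\Gamma$-dimension is finite. As $\varepsilon\to0^+$, the spaces $\im E^k_\varepsilon$ decrease to $\ker\square^k=\bigoplus_{p+q=k}\ker\square^{p,q}$, and Proposition \ref{prop dimension} gives the limit.
\end{proof}

\section{Injectivity of corrected projectors}\label{sec projectors}

Fix $\varepsilon>0$ and set $G_\varepsilon:=f(\square)$, where $f(\lambda)=1/\lambda$ for $\lambda>\varepsilon$ and $f(\lambda)=0$ otherwise. By the spectral theorem, $G_\varepsilon$ is bounded, takes values in the domain of $\square$, and satisfies
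\begin{equation}\label{eq green}
\square G_\varepsilon=I-E_\varepsilon.
\end{equation}
By Proposition \ref{prop elliptic} it is therefore bounded from $L^2$ to $W^2$, so that
\[
T:=\del\delbar^*G_\varepsilon
\]
is bounded on $L^2$. Since $T$ sends $L^2\Lambda^{p,q}$ to $L^2\Lambda^{p+1,q-1}$, we have $T^{n+1}=0$. Hence $I+T$ is invertible, and
\[
Q_\varepsilon:=E_\varepsilon(I+T)^{-1}=E_\varepsilon\sum_{j=0}^n(-T)^j
\]
is a bounded $\Gamma$-equivariant operator which maps $L^2\Lambda^k$ to $\im E_\varepsilon^k$.

\begin{lemma}\label{lem lowest}
Let $\gamma\in W^1$ be a $(k+1)$-form. If $\eta:=\delbar^*\gamma$ is $d$-closed, then $\eta=0$.
\end{lemma}
\begin{proof}
Otherwise, let $\eta^{p,q}=\delbar^*\gamma^{p,q+1}$ be the non-zero component of $\eta$ with the least $p$. The component of $d\eta$ of bidegree $(p,q+1)$ is then $\delbar\eta^{p,q}$, which must vanish. By \eqref{eq parts}, $\lv\eta^{p,q}\rv^2=\langle\delbar\eta^{p,q},\gamma^{p,q+1}\rangle=0$, a contradiction.
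\end{proof}

\begin{theorem}\label{thm injective}
If $\alpha\in L^2\Lambda^k$ satisfies $d\alpha=0$ and $Q_\varepsilon\alpha=0$, then $\alpha=d\beta$ for some $(k-1)$-form $\beta\in W^1$. In particular, $Q_\varepsilon$ is injective on $\ker\Delta^k$.
\end{theorem}
\begin{proof}
Put $w:=(I+T)^{-1}\alpha\in L^2\Lambda^k$. Then $E_\varepsilon w=Q_\varepsilon\alpha=0$, so $w=\square G_\varepsilon w$ by \eqref{eq green}. The forms $\beta:=\delbar^*G_\varepsilon w$ and $\gamma:=\delbar G_\varepsilon w$ belong to $W^1$, and
\[
\alpha=w+Tw=(\delbar\beta+\delbar^*\gamma)+\del\beta=d\beta+\delbar^*\gamma.
\]
Thus $\delbar^*\gamma=\alpha-d\beta$ is $d$-closed, and it vanishes by Lemma \ref{lem lowest}. This proves the first claim.

If $\alpha\in\ker\Delta^k$ and $Q_\varepsilon\alpha=0$, then $d\alpha=0$ and $d^*\alpha=0$. The first claim and \eqref{eq parts} give $\lv\alpha\rv^2=\langle\alpha,d\beta\rangle=\langle d^*\alpha,\beta\rangle=0$.
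\end{proof}

\section{The inequalities and their consequences}\label{sec inequalities}

\subsection{Proof of the $L^2$ Fr\"olicher inequalities}

\begin{theorem}\label{thm frolicher}
For every normal $\Gamma$-covering of a compact complex manifold $M$ and every $k\in\N$,
\[
b^k_\Gamma(M)\le\sum_{p+q=k}h^{p,q}_{\delbar,\Gamma}(M).
\]
\end{theorem}
\begin{proof}
By Theorem \ref{thm injective} and Proposition \ref{prop dimension}(2), $b^k_\Gamma(M)\le\dim_\Gamma\im E^k_\varepsilon$ for every $\varepsilon>0$. Let $\varepsilon\to0^+$ and use Lemma \ref{lem limit}.
\end{proof}

For the trivial covering no limit is needed, and we obtain \eqref{eq classical} from a closed formula.

\begin{corollary}\label{cor compact}
Let $M$ be a compact Hermitian manifold, and let $E_0$ and $G$ be the harmonic projector and the Green operator of $\square$. Sending a de Rham class with harmonic representative $\alpha$ to the Dolbeault class of
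\[
E_0\sum_{j=0}^n(-\del\delbar^*G)^j\alpha
\]
defines a linear injection $H^k_{dR}(M;\mathbb C)\to\bigoplus_{p+q=k}H^{p,q}_\delbar(M)$.
\end{corollary}
\begin{proof}
If $\varepsilon$ is smaller than every positive eigenvalue of $\square$, then $E_\varepsilon=E_0$ and $G_\varepsilon=G$. Apply Theorem \ref{thm injective} and classical Hodge theory.
\end{proof}

\subsection{Further spectral consequences}

A non-negative self-adjoint operator has a \emph{spectral gap} at $0$ if its spectrum misses some interval $(0,c)$ with $c>0$. In this subsection only, we use some $L^2$ Hodge theory. As $\widetilde M$ is complete, $d$ and $d^*$ are adjoint to each other on their maximal domains \cite{Gaf}. If $B$ and $B'$ denote their respective images in $L^2\Lambda^k$, there is an orthogonal decomposition \cite[Lemma 2.1]{BL}
\[
L^2\Lambda^k=\ker\Delta^k\oplus\overline{B}\oplus\overline{B'}.
\]
When $B$ and $B'$ are closed, the closed range theorem gives $\lv\alpha\rv^2\le C(\lv d\alpha\rv^2+\lv d^*\alpha\rv^2)$ for all $k$-forms $\alpha\in W^2$ orthogonal to $\ker\Delta^k$. In that case $\Delta^k$ has a spectral gap at $0$.

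\begin{theorem}\label{thm gap}
If equality holds in \eqref{eq main} in degree $k$ and $\square^k$ has a spectral gap at $0$, then $\Delta^k$ has a spectral gap at $0$. In particular, if $\square^k$ is bounded below by a positive constant, then so is $\Delta^k$.
\end{theorem}
\begin{proof}
Choose $\varepsilon>0$ with $\im E^k_\varepsilon=\ker\square^k$. By Theorem \ref{thm injective}, the Hilbert $\Gamma$-module $Y:=L^2\Lambda^k\cap\ker d\cap\ker Q_\varepsilon$ is contained in $B$. Let $U$ be its orthogonal complement in $\overline B$. The elements of $\ker\Delta^k\oplus U$ are $d$-closed and orthogonal to $Y$, so $Q_\varepsilon$ is injective on this module. Therefore
\[
b^k_\Gamma(M)+\dim_\Gamma U\le\dim_\Gamma\ker\square^k=b^k_\Gamma(M)<+\infty.
\]
It follows that $U=\{0\}$, whence $\overline B=Y\subseteq B$ and $B$ is closed.

The antilinear pointwise isometry $\alpha\mapsto*\overline\alpha$ commutes with $\Gamma$, $\Delta$ and $\square$, so the hypotheses also hold in degree $2n-k$. Hence the image of $d$ in $L^2\Lambda^{2n-k}$ is closed. Since $d^*=-*d*$, this says that $B'$ is closed, and the first claim follows.

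If $\square^k$ is bounded below by a positive constant, the right hand side of \eqref{eq main} is zero. Then equality holds and $\ker\Delta^k=\{0\}$, so the second claim follows from the first.
\end{proof}

\end{document}
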